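# The non-uniform Caccetta–Häggkvist problem: the optimal constant for digraphs, and the rainbow conjecture for large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every digraph without sinks has a directed cycle of length at most $\lceil \log_2 e\cdot\sum_v 1/d^+(v)\rceil$. The constant is optimal, and this answers a question of Aharoni, Berger, Chudnovsky, Guo and Zerbib. The same authors conjectured that any $n$ disjoint nonempty edge sets $F_i$ in $K_n$ have a rainbow cycle of length at most $2\sum_i 1/(|F_i|+1)$. We prove this whenever the rainbow girth exceeds an absolute constant, and we prove the bound $22\sum_i 1/|F_i|$ in all cases.

## 1. Introduction

Digraphs are finite, with no loops or parallel arcs. We write $d(v)$ for the out-degree of $v$, and $\log$ has base 2. For a digraph $D$ without sinks, put
$$\psi(D)=\sum_v\frac1{d(v)},\qquad \varphi(D)=\sum_v\frac1{d(v)+1}.$$
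Seymour asked whether the girth of $D$ is at most $\lceil\psi(D)\rceil$, which would imply the Caccetta–Häggkvist conjecture. Hompe disproved this (see [1, §2]). Replace each vertex of a directed $g$-cycle by a transitive tournament of order $k$. The girth remains $g$, while $\psi\to g\ln2$ as $k\to\infty$.

Aharoni, Berger, Chudnovsky, Guo and Zerbib [1] proved the best previous bound,
$$\operatorname{girth}(D)\le 2\varphi(D),\tag{1}$$
and asked whether Hompe's example gives the right constant.

**Question A** [1, §2]. Is $\operatorname{girth}(D)\le\lceil\log_2e\cdot\psi(D)\rceil$?

A *family* $\mathcal F$ on a nonempty vertex set $V$ is a collection of pairwise disjoint nonempty sets of edges on $V$, called *colours*. (An edge in two colours would count as a rainbow 2-cycle.) The *excess* of $\mathcal F$ is $|\mathcal F|-|V|$. Its *rainbow girth* $\operatorname{rg}(\mathcal F)$ is the least length of a cycle whose edges have distinct colours. Put
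$$\psi(\mathcal F)=\sum_{F\in\mathcal F}\frac1{|F|},\qquad \varphi(\mathcal F)=\sum_{F\in\mathcal F}\frac1{|F|+1}.$$

**Conjecture B** [1, §1]. Every family of excess 0 satisfies $\operatorname{rg}\le2\varphi$.

Clinch, Goerner, Huynh and Illingworth [5] conjectured the weaker bound $2\psi$, which [1] poses as open even when all colours are stars.

Conjecture B was known for stars with distinct centres and for colours of size at most 2 [1]. For sizes between 2 and $r$, Hompe and Huynh [7] proved $\operatorname{rg}\le (n+\sum_F(r-|F|))/r+O(r^5\log^2r)$, where $n=|V|$. In terms of the minimum size $r$, the work of Hompe, Pelikánová, Pokorná and Spirkl [8] was improved to $10^{11}n/r$ by Hompe and Spirkl [9], and to $n/r+5000$ by Hao, Lei, Liu and Xu [6]. To our knowledge, no general bound $O(\psi)$ was known.

We prove three results.

**Theorem 1.** Every digraph $D$ without sinks satisfies
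$$\operatorname{girth}(D)\le\Big\lceil\sum_v\log\Big(1+\frac1{d(v)}\Big)\Big\rceil\le\lceil\log_2e\cdot\psi(D)\rceil .$$

This answers Question A in full. All of Hompe's examples attain the first bound.

**Theorem 2.** There is an absolute constant $g_0$ such that every family of excess 0 with $\operatorname{rg}\ge g_0$ satisfies $\operatorname{rg}\le2\varphi$.

Thus Conjecture B and the conjecture of [5] hold, with no error term, for all but finitely many values of the rainbow girth. Our $g_0$ is very large, and we do not settle the remaining values. For those we have the following bound.

**Theorem 3.** Every family of excess 0 satisfies $\operatorname{rg}\le22\psi$.

Even in the uniform case, this improves on [6] when $n/r\le238$.

**Method.** Theorem 2 rests on the key idea of [8]. Either the colours are nearly the out-stars of a digraph, or one can delete many vertices while losing few colours and apply the Bollobás–Szemerédi theorem. We combine this with the averaging argument behind (1) and with the random-walk count that proves Theorem 1. Random vertex deletion was used for related problems in [2, 6]. The random targets in Section 4 play a role similar to the random roots in [6].

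Besides (1), we use three published results.

* **Bollobás–Szemerédi [4].** For $n\ge4$ and $k\ge2$, a graph with $n$ vertices and $n+k$ edges has girth at most $\frac{2(n+k)}{3k}(\log k+\log\log k+4)$.
* **Van den Berg–Kesten [3].** Under a product measure on a finite cube, two increasing events occur with disjoint witnesses with probability at most the product of their probabilities.
* **Shearer's theorem [11]**, in the form of [10, Theorems 2.10 and 4.1]. Let finitely many events $A_i$ have a dependency graph, and let $\Pr(A_i)\le p_i$. Suppose $\sum_{I\text{ independent}}\prod_{i\in I}(-y_i)$ is positive along a continuous path of nonnegative vectors $y$ from $0$ to $p$. Then with positive probability no $A_i$ occurs.

## 2. Digraphs

A *random walk* moves to a uniformly random out-neighbour at each step. For a set $A$ of non-sinks, put
$$x(A)=\prod_{v\in A}\frac1{d(v)},\qquad \Pi(A)=\prod_{v\in A}\Big(1+\frac1{d(v)}\Big)=\sum_{T\subseteq A}x(T).$$
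Let $L_1,\dots,L_m$ be disjoint sets of non-sinks with union $L$. Since $y-1\le y^2/4$,
$$\sum_{\substack{T\subseteq L\\ T\text{ meets every }L_j}}x(T)=\prod_{j=1}^m(\Pi(L_j)-1)\le 4^{-m}\,\Pi(L)^2.\tag{2}$$

An acyclic digraph has at most one directed Hamilton path. Hence a directed path whose vertex set induces an acyclic digraph is determined by that set.

**Proof of Theorem 1.** Let $D$ have vertex set $V$ and girth $g$. From any vertex $v_0$, run a random walk until the visited set $\{v_0,\dots,v_m\}$ first induces a digraph containing a directed cycle. This happens before any vertex is repeated.

Put $v=v_m$ and $T=\{v_0,\dots,v_{m-1}\}$. Since $D[T]$ is acyclic, the pair $(v,T)$ determines the walk, including its start. Given its start, the walk has probability $x(T)$.

For $1\le j\le g-2$, let $L_j$ be the set of vertices at distance $j$ from $v$. Let $L_{g-1}$ be the rest of $V\setminus\{v\}$. The set $T\cup\{v\}$ contains a directed cycle through $v$. Along this cycle, the distance from $v$ increases by at most 1 per step, and it is at least $g-1$ at the predecessor of $v$. So $T$ meets every $L_j$.

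Summing over all starting vertices and applying (2) gives
$$|V|\le\sum_{v\in V}4^{-(g-1)}\,\Pi(V\setminus\{v\})^2<|V|\,4^{-(g-1)}\,\Pi(V)^2 .$$
Thus $g-1<\log\Pi(V)\le\log_2e\cdot\psi(D)$. ∎

Write $\lambda(d)=\log(1+1/d)$ and $h(d)=1/(d+1)$. Since $(1+1/d)^{d+1}$ is decreasing,
$$\lambda(1)=1,\qquad \lambda(d)\le1.8\,h(d)\quad\text{for }d\ge2.\tag{3}$$

We also need a version of the argument with two walks.

**Lemma 4.** Let $D$ be acyclic with a unique sink $z$, and let $W=\sum_{v\ne z}\lambda(d(v))$. Let $m\ge1$ be an integer, and suppose vertices $u_1,u_2$ satisfy $\operatorname{dist}(u_1,y)+\operatorname{dist}(u_2,y)\ge m$ for every $y$. Then
$$m\le W+2+\tfrac12\log\big((W+1)(m+2)^2\big).$$

**Proof.** Order the non-sinks so that arcs between them go forwards. Split this order into at most $W+1$ intervals, each with $\sum\lambda(d(v))\le2$. Run independent random walks from $u_1$ and $u_2$ to $z$, and let $T_1,T_2$ be the sets of non-sinks they visit.

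Consider the members of $T_i$ among the first $\tau$ vertices of the order. Their distances from $u_i$ form a set $\{0,\dots,\alpha_i(\tau)-1\}$, possibly empty. The sum $\alpha_1(\tau)+\alpha_2(\tau)$ starts at 0, increases by at most 2 per step, and ends at a value at least $\operatorname{dist}(u_1,z)+\operatorname{dist}(u_2,z)\ge m$.

Take the first $\tau$ at which the sum is at least $m$. There are an interval $I$ and integers $a_1,a_2\ge0$, with $m\le a_1+a_2\le m+1$, such that
$$\Pr\big(\tau\in I,\ \alpha_1(\tau)=a_1,\ \alpha_2(\tau)=a_2\big)\ge\frac1{(W+1)(m+2)^2}.$$

Let $U$ consist of $I$ and all earlier vertices, and let $U'$ consist of $I$ and all later non-sinks. Put $A_i=\{v\in U:\operatorname{dist}(u_i,v)<a_i\}$. The sets $A_1,A_2$ are disjoint, since $a_1+a_2-2<m$.

On the event above, $T_i$ lies in $A_i\cup U'$ and meets all $a_i$ distance layers of $A_i$. By (2) and independence, the event has probability at most
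$$\prod_{i=1}^2 4^{-a_i}\,\Pi(A_i)^2\,\Pi(U')\le4^{-m}\,\Pi(U)^2\,\Pi(U')^2\le4^{W+2-m}.$$
Comparing the two bounds proves the lemma. ∎

## 3. Critical families

In Sections 3–5, $g$ is an integer that is large compared with all constants. A family is *admissible* if it has no rainbow cycle shorter than $g$. A *subfamily* is obtained by deleting vertices, edges and colours, and discarding colours that become empty. Subfamilies of admissible families are admissible. We often use the following fact.

$(\ast)$ *If a nonempty vertex set $X$ contains edges of at least $|X|$ colours, there is a rainbow cycle of length at most $|X|$.*

A vertex *covers* a colour if it lies in every edge of that colour. A colour covered by some vertex is a *star*. A star is either a *singleton*, with one edge, or a *big star*, with at least two edges and a unique centre. A vertex is *free* if it covers no colour.

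Given a family of excess $k$, fix a maximum matching between vertices and colours they cover. Direct each matched colour away from its matched vertex. This gives a digraph $D$ whose directed cycles are rainbow and whose sinks are the unmatched vertices.

Let $s$ be the number of sinks, $s_0\le s$ the number of free vertices, and $t$ the number of non-stars. There are $s+k$ unmatched colours, which we call *spare*. Hence $t\le s+k$. By maximality, no sink covers a spare colour.

Put $\gamma_F=1$ for stars and $\gamma_F=1+1/g$ for non-stars. Writing $d_F(v)$ for the degree of $v$ in $F$, define the *cost* of $v$ by
$$\ell(v)=\sum_{F\text{ not covered by }v}\gamma_F\big(h(|F|-d_F(v))-h(|F|)\big).$$

We record how much each colour contributes to $\sum_v\ell(v)$. A singleton contributes 0. A big star of size $r$ contributes $1/(r(r+1))$ at each leaf, so $h(r)\le1/3$ in total. A non-star of size $r$ contributes
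$$\frac{\gamma_F}{r+1}\sum_{uv\in F}\Big(\frac1{r+1-d_F(u)}+\frac1{r+1-d_F(v)}\Big)\le\frac34\gamma_F\le\frac45.\tag{4}$$
Indeed, both denominators are at least 2, and their sum is at least $r+1$. This gives the bound $\gamma_F\, r/(2r-2)$ for $r\ge3$. For $r=2$, the value is $2\gamma_F/3$.

Let $q$ be a large integer constant, fixed in Section 4, and put
$$\Psi=\sum_F\gamma_F\,h(|F|)+\min\{s+t,q\}.$$
An admissible family of excess $k\in\{0,1\}$ is *critical* if every proper subfamily of the same excess has strictly larger $\Psi$. Every admissible family $\mathcal F$ of excess $k$ has a critical subfamily $\mathcal F'$ of excess $k$ with $\Psi(\mathcal F')\le\Psi(\mathcal F)$. In particular,
$$\varphi(\mathcal F')\le(1+1/g)\varphi(\mathcal F)+q.\tag{5}$$

**Lemma 5.** A critical family has the following properties.

* (a) If $v$ covers exactly one colour $F$, then $\ell(v)>h(|F|)$.
* (b) If $v$ is free, then $\ell(v)>h(|F|)$ for every colour $F$.
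* (c) A non-star $F$ has at least $(|F|+1)/(g+1)$ edges avoiding any given vertex.
* (d) If $s+t\le q$, then $t=0$ and every free vertex has cost greater than 1.

**Proof.** For (a) and (b), delete $v$ and $F$. All other colours survive, and $t$ does not increase. Nor does $s$. In (a), some maximum matching pairs $v$ with $F$. In (b), we delete one sink and unmatch at most one vertex. Thus $\Psi$ increases by at most $\ell(v)-h(|F|)$, which must be positive.

Part (c) is trivial for a vertex $v$ with $d_F(v)=0$. Otherwise, keep only the edges of $F$ at $v$. Criticality gives $h(d_F(v))>(1+1/g)h(|F|)$, which rearranges to the claim.

For (d), replacing a non-star by one of its edges would decrease $s+t$ and raise the sum in $\Psi$ by less than $1/2$. So $t=0$. Deleting a free vertex $v$ and a spare colour decreases $s+t$, so $\ell(v)>1$. ∎

Let $S$ be the spanning graph formed by the singletons. For a component $Q$ of $S$, let $m(Q)$ count the big stars centred in $Q$, and put
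$$\operatorname{def}(Q)=|V(Q)|-|E(Q)|-m(Q)\le1 .$$
These *deficiencies* sum to $t-k$.

A component of deficiency 1 is a tree containing no centre of a big star, so it has exactly one unmatched vertex. Every other component can be completely matched: direct a spanning tree towards a centre, or direct a connected spanning unicyclic subgraph towards and around its cycle. Hence exactly $s$ components have deficiency 1. The one-vertex components among them are the free vertices.

**Lemma 6.** Every family satisfying Lemma 5(a) satisfies
$$\sum_{v\text{ free}}\ell(v)+(s-s_0)\le\frac45t+\frac23(s+k-t)\le\frac45(s+k).$$
The first inequality is strict if $s>s_0$.

**Proof.** Let $b(Q)$ be $\sum_{v\in Q}\ell(v)$ minus the sum of $h(|F|)$ over big stars $F$ centred in $Q$. By the contributions computed above, $\sum_Q b(Q)\le4t/5$. We bound each $b(Q)$ from below.

* If $Q$ is a free vertex $v$, then $b(Q)=\ell(v)$.
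* Any other component of deficiency 1 has two leaves. Each has cost greater than $1/2$, so $b(Q)>1$.
* If $\operatorname{def}(Q)=0$, then $b(Q)\ge0$. This is clear when $m(Q)=0$. Otherwise $Q$ is a tree with $m(Q)=1$, and we apply Lemma 5(a) to its only vertex or to a leaf other than the centre.
* If $\operatorname{def}(Q)<0$, then $m(Q)\le1-\operatorname{def}(Q)\le-2\operatorname{def}(Q)$. So $b(Q)\ge\frac23\operatorname{def}(Q)$.

The deficiencies in the last two cases sum to $t-k-s$. Adding the bounds proves the lemma. ∎

## 4. Critical families have at most one sink

The next lemma turns excess into a short rainbow cycle.

**Lemma 7.** There are constants $K\ge2$ and $N_0$ with the following property for $N\ge N_0$. Let $D$ be a digraph whose out-stars lie in distinct colours. Let $U,H$ be vertex sets with $|U|\le2N$ and $|H|\le N^{1/3}$. Let $E$ consist of at least $|U|+N/2000$ edges of distinct colours not used by $D$.

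Suppose every end of an edge of $E$ has a directed path of length at most $a$ to $U$, or one of length at most $\rho$ to $H$. Then there is a rainbow cycle of length at most $4\rho+K(a+1)\log N$.

**Proof.** Choose such a path for each end, and move the end to the last vertex of its path, its *target*. This turns $E$ into a multigraph on the formal disjoint union of $U$ and $H$. We count loops and pairs of parallel edges as cycles.

Identify all of $H$ to one vertex. By the Bollobás–Szemerédi theorem, after removing any set of at most $N/4000$ edges there is still a cycle of length at most $L=O(\log N)$. So there are at least $N/(4000L)>N^{2/3}$ edge-disjoint cycles of length at most $L$.

Undo the identification. Each of these becomes either a cycle with at most one vertex in $H$, or a path with distinct ends in $H$ and interior in $U$. If all become paths, two have the same ends. In either case the multigraph has a cycle with $j\le2L$ edges and at most two vertices in $H$.

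Let $X$ be the vertex set of the $2j$ directed paths belonging to this cycle. It has at most $j$ targets, and every other vertex of $X$ has an out-arc inside $X$. These arcs and the $j$ edges from $E$ give at least $|X|$ colours. Since $|X|\le j+2ja+4\rho$, the lemma follows from $(\ast)$. ∎

We also use a standard consequence of independent sampling. If each of $M\ge1$ sets has probability at least $\theta$ under one probability measure, then some set of at most $1+(\ln M)/\theta$ points meets all of them.

**Proposition 8.** If the constant $q$ is large enough, then every critical family with $\varphi\le0.55g$ has $t=0$ and $s\le k$.

**Proof.** Suppose first that $s+t\le q$. Lemma 5(d) gives $t=0$. If $s>0$, then Lemmas 5(d) and 6 give $s<\frac23(s+k)$. Hence $s\le k$.

Now suppose $s+t>q$. We will find a rainbow cycle shorter than $g$. We have $s\ge q/2$, so Lemma 6 gives
$$s_0\ge s/6,\qquad \sum_{v\text{ free}}\ell(v)\le s.\tag{6}$$
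Let $n=|V|$ and $\rho=\lfloor g/10\rfloor$. Note that $\psi\le2\varphi\le2g$.

*A bound on $n$.* Order the vertices by increasing out-degree in $D$, and consider the numbers $N=2^js<n$ with $j\ge1$.

If the vertex in position $N+1$ has out-degree less than $2N$, then positions $N/2+1,\dots,N$ contribute at least $1/4$ to $\psi$. This happens for at most $4\psi$ values of $N$.

Otherwise, delete the first $N$ vertices from $D$. All remaining out-degrees are at least 2, so Theorem 1 and (3) give
$$g\le1+1.8\Big(\varphi+\sum_{v:\,d(v)\ge2N}\frac{2N}{d(v)^2}\Big).$$
As $1.8\varphi\le0.99g$, it follows that $\sum_{d(v)\ge2N}N/d(v)^2\ge1$. The values $N\le d(v)/2$ sum to at most $d(v)$, so this happens for at most $\psi$ values of $N$. Therefore
$$n\le2^{5\psi+1}s\le e^{8g}s.\tag{7}$$

*A bound on short walks.* In any subdigraph of $D$, let $B(v)$ be the set of vertices at distance at most $\rho$ from $v$. Let $\beta(v)$ be the sum of $1/d(u)$ over non-sinks $u\in B(v)$.

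Run a random walk from a non-sink $v$, stopping at a sink or after $\rho$ steps. It visits fewer than $g$ vertices, so they induce an acyclic digraph. The walk is therefore determined by its last vertex and its set of interior vertices. For every $y$ and $j\ge1$,
$$\Pr(\text{the walk stops at }y\text{ after }j\text{ steps})\le\frac{\beta(v)^{j-1}}{d(v)\,(j-1)!}.\tag{8}$$

**Case 1: $s<g^{30}$.** Let $Y$ contain each free vertex independently with probability $\varepsilon=1/100$, and delete $Y$. No singleton is destroyed.

A big star of size $r$ can be destroyed only if all its leaves are free. It is then destroyed with probability $\varepsilon^r\le3\varepsilon^2h(r)$, and it contributes $h(r)$ to the sum in (6). So the expected number of destroyed big stars is at most $3\varepsilon^2s$.

Each of the at most $s+1$ non-stars is a triangle or contains two disjoint edges. It is destroyed with probability at most $4\varepsilon^2$.

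Let $\Delta$ be $|Y|$ minus the number of destroyed colours. Then $\Delta\le s$, and
$$\mathbb E\Delta\ge\varepsilon s/6-8\varepsilon^2s\ge s/1200 .$$

Let $D'=D-Y$ have out-degrees $d'$, and let $\psi'$ be the sum of $1/d'(v)$ over its non-sinks. For a non-sink $v$ of $D$, the variable $d'(v)$ stochastically dominates $\operatorname{Bin}(d(v),1-\varepsilon)$. Hence $\mathbb E\,h(d'(v))\le h(d(v))/(1-\varepsilon)$, and $\mathbb E\psi'\le2g$. So some $Y$ has $\Delta/s-\psi'/(10^4g)\ge1/2000$. For this $Y$,
$$\Delta\ge s/2000,\qquad \psi'\le10^4g.$$

Let $U$ be the set of sinks of $D'$, and let $E$ contain one surviving edge of each surviving spare colour. Then $|U|\le s-\Delta$ and $|E|=|U|+k+\Delta\le s+1$.

Put $a=\lfloor g/(10K\log s)\rfloor$ and $\delta=e^{-101}$. Then $a\le\rho-1$ and $a=\Omega(g/\log g)$. We claim that, in $D'$, every vertex $v$ with no sink within distance $a$ has $\beta(v)\ge\delta a$. Otherwise $\beta(v)^i/i!\le(e\delta)^i$ for all $i\ge a$. Then (7) and (8) would give
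$$1\le s\sum_{i\ge a}e^{-100i}+e^{8g}s\,e^{-100(\rho-1)}<1 .$$

Give each non-sink $u$ of $D'$ probability $1/(d'(u)\psi')$. By the claim, each such ball $B(v)$ has probability $\Omega(1/\log s)$. So a set $H$ of size $O(\log^2s)$ meets the balls of all ends of edges of $E$ that have no sink within distance $a$.

The implied constants are absolute. Since $s\ge q/2$, we can now fix $q$ so that $s\ge N_0$ and $|H|\le s^{1/3}$. Lemma 7 with $N=s$ gives a rainbow cycle of length at most $g/2+O(\log g)<g$.

**Case 2: $s\ge g^{30}$.** By Lemma 5(c), the left side of (4) is at most $3g\,h(r)$. Hence $\sum_v\ell(v)\le3g\varphi\le2g^2$. By (6), some free vertex has cost at most $12g^2/s$. Parts (b) and (c) of Lemma 5 now show that

* every colour has at least $s/g^3$ edges;
* every non-star has at least $s/g^4$ edges avoiding any given vertex.

Give each non-sink $u$ of $D$ mass $1/d(u)$, and each sink mass $1/s$. The total mass is at most $3g$. For every non-sink $v$, the ball $B(v)$ has mass at least $g^{-4}$. Otherwise it contains fewer than $sg^{-4}$ sinks and has $\beta(v)<g^{-4}$, so (7) and (8) would give
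$$1\le\frac{g^3}{s}\big(e\,sg^{-4}+e^{8g}s\,g^{-4(\rho-1)}\big)<1 .$$

Put $N=g^{20}$ and $p=N/s\le g^{-10}$. Let $U$ contain each sink independently with probability $p$. *Keep* the vertices of $U$ and all non-sinks, and keep an edge if both its ends are kept.

We claim that every spare colour has a kept edge with probability at least $1.5p$. A spare star has a non-sink centre, so its probability is at least $1-\exp(-ps/g^3)$.

For a non-star, the probability can only decrease if every vertex is kept independently with probability $p$, so we work in that model. If two vertices have degree at least $3/p$ in the colour, the probability is at least $2p(1-e^{-3})-p^2\ge1.5p$.

Otherwise, deleting one vertex leaves $M\ge s/g^4$ edges with maximum degree less than $3/p$. The number $X$ of these that are kept satisfies $\mathbb EX=Mp^2\ge g^{16}p$ and $\mathbb EX^2\le7Mp^2+M^2p^4$. Thus
$$\Pr(X>0)\ge\frac{Mp^2}{7+Mp^2}\ge1.5p,$$
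which proves the claim.

A kept edge is witnessed by at most two members of $U$, and $\Pr(|U|>1.1N-2)=o(1)$. By the van den Berg–Kesten inequality, for each spare colour,
$$\Pr(\text{it has a kept edge and }|U|\le1.1N)\ge1.4p .$$
So for some $U$ with $|U|\le1.1N$, there is a set $E$ of $\lceil1.4N\rceil$ kept edges of distinct spare colours.

Every sink among their ends lies in $U$. By the mass bound, the balls of all other ends are met by a set $H$ of size $O(g^5\log g)\le N^{1/3}$. Lemma 7 with $a=0$ gives a rainbow cycle of length at most $0.4g+O(\log g)<g$.

Both cases contradict admissibility. ∎

**Corollary 9.** Every admissible family of excess 0 has $2\varphi\ge g-2q-2$.

**Proof.** We may assume $\varphi\le g/2$. By (5) and Proposition 8, there is a critical subfamily $\mathcal F'$ with no sinks and with $\varphi(\mathcal F')\le\varphi+q+1$. Apply (1). ∎

## 5. Removing the additive constant

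We next show that one extra colour improves the bound by an unbounded amount.

**Proposition 10.** For large $g$, every admissible family of excess 1 has $2\varphi\ge g+2$.

**Proof.** Suppose not. By (5) and Proposition 8, there is a critical family of excess 1 with $2\varphi\le g+O(1)$, $t=0$ and $s\le1$. Let $n_1$ be its number of singletons, and let $\sigma$ be the sum of $h(|F|)$ over its big stars. Then
$$n_1+2\sigma\le g+O(1),\qquad \sum_v\ell(v)=\sigma.\tag{9}$$

**Step 1: most of $\varphi$ comes from singletons.** We claim that
$$g\le n_1+1.9\sigma+O(\log g).\tag{10}$$
If $s=0$, this follows from Theorem 1 and (3). Otherwise let $z$ be the sink. Start with $X=\{z\}$. While possible, add a vertex that has at least $19/20$ of its out-neighbours in $X$.

Suppose first that the process ends with $X=V$. Keep only the arcs from each vertex to earlier vertices. The resulting digraph is acyclic with unique sink $z$, and its out-degrees satisfy $d'\ge0.95d$. By concavity, $\lambda(d')\le\lambda(d)/0.95$. Also $d'=1$ when $d=1$. So the sum $W$ in Lemma 4 is at most $n_1+1.9\sigma$.

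Let $u_1u_2$ be an edge of a spare colour. By $(\ast)$, $\operatorname{dist}(u_1,y)+\operatorname{dist}(u_2,y)\ge g-1$ for every $y$. Lemma 4 now gives (10).

Suppose instead that $X\ne V$. Give each arc of $D$ with tail $u$ the *flow* $1/(d(u)(d(u)+1))$. A non-sink $v$ has outflow $h(d(v))\le1/2$. We bound its outflow minus its inflow, using that there are at most two spare colours.

* At most four vertices cover spare colours. For each, the difference is at most $1/2$.
* If any other non-sink covers two colours, it is the head of a matched singleton. Its inflow is at least $1/2$, so the difference is at most 0.
* For every remaining non-sink $v$, Lemma 5(a) bounds the difference by the contribution of spare colours to $\ell(v)$. These contributions total at most $2/3$.

Let $\sigma_X$ be the part of $\sigma$ from big stars matched to vertices of $X$. The flow leaving $X$ is at most $\sigma_X/20$. Summing the differences over $V\setminus X$ shows that the flow entering $X$ is at most $\sigma_X/20+3$.

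A vertex outside $X$ of out-degree $d$ has out-degree $d'>d/20$ in $D-X$. Hence
$$\lambda(d')-\lambda(d)=\log\Big(1+\frac{d-d'}{d'(d+1)}\Big)\le30\,\frac{d-d'}{d(d+1)}.$$
The last fraction is the flow that this vertex sends into $X$. Applying Theorem 1 to $D-X$ gives
$$g-1\le\sum_{v\notin X}\lambda(d(v))+1.5\sigma_X+90\le n_1+1.8\sigma+90 .$$

This proves (10). Together with (9), it yields $\sigma=O(\log g)$ and $n_1\ge g-O(\log g)$.

**Step 2: deleting a path of singletons.** For a non-isolated vertex $v$ of $S$, let $m(v)$ count the big stars centred at $v$, and put
$$\eta(v)=\deg_S(v)+2m(v)-2 .$$
The sum of $\eta$ over a nontrivial component $Q$ is $-2\operatorname{def}(Q)$. All deficiencies sum to $-1$, and the positive ones sum to at most 1. So $\sum_v\eta(v)\le4$.

If $\eta(v)<0$, then $\deg_S(v)=1$ and $m(v)=0$, so $\ell(v)>1/2$. There are at most $2\sigma$ such vertices. If $\eta(v)>0$, then $\deg_S(v)\le3\eta(v)$. Call $v$ *plain* if $\eta(v)=0$, that is, if $\deg_S(v)=2$ and $m(v)=0$. It follows that the vertices that are not plain have total degree $O(\log g)$ in $S$.

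There are therefore at least $g-O(\log g)$ plain vertices. In $S$ they induce $O(\log g)$ paths, together with cycles of length at least $g$.

Fix a large integer constant $L$. We can choose at least $g/(3L)$ disjoint paths in $S$, each consisting of $L$ plain vertices. One of them, $P$, has
$$\sum_{v\in P}\ell(v)\le3L\sigma/g=o(1).$$

A big star of size $r$ with $j\ge1$ leaves in $P$ contributes $j/(r(r+1))$ to this sum. For large $g$, this forces $r\ge2L$. So the star survives the deletion of $P$, and its $h$-value rises by
$$\frac j{(r+1)(r+1-j)}\le\frac{2j}{r(r+1)}.$$

Deleting the $L$ vertices of $P$ thus destroys exactly $L+1$ colours, all singletons. It leaves an admissible family of excess 0 with
$$2\varphi\le n_1+2\sigma-(L+1)+o(1).$$
For large $L$, this and (9) contradict Corollary 9. ∎

**Proof of Theorem 2.** Suppose a family of excess 0 has large rainbow girth $g$ and $2\varphi<g$. Among its subfamilies of excess 0, choose one minimizing $\varphi$, and subject to this with the fewest vertices.

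This subfamily satisfies Lemma 5(a): if $v$ covers only $F$, then deleting $v$ and $F$ raises $\varphi$ by at most $\ell(v)-h(|F|)$. So Lemma 6 applies with $k=0$. By (1), we have $s>0$, and hence
$$0\le\sum_{v\text{ free}}\ell(v)\le s_0-s/5<s_0 .$$
Thus there is a free vertex of cost less than 1. Deleting it preserves every colour and gives an admissible family of excess 1 with $2\varphi<g+2$. This contradicts Proposition 10. ∎

## 6. Proof of Theorem 3

Let $\mathcal F$ have $n$ vertices, $n$ colours and rainbow girth $g$, which is now arbitrary. Choose one edge of each colour, independently and uniformly. For a rainbow cycle $C$, let $p_C$ be the probability that all its edges are chosen. At least one of these events always occurs.

Joining two cycles when they share a vertex or a colour gives a dependency graph. Define
$$f(\zeta)=\sum_{\mathcal C}\ \prod_{C\in\mathcal C}\big(-2p_C\,\zeta^{|C|}\big),$$
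where $\mathcal C$ ranges over the independent sets of this graph. Then $\zeta^g$ divides $f(\zeta)-1$. By Shearer's theorem, $f$ has a zero $\zeta_0\in(0,1]$.

To bound $f$, write it as an average of determinants. For each colour $F$, independently put $\xi_F=2e^{i\theta_F}$, where $\theta_F$ has density $(1+\cos\theta)/(2\pi)$ on $[0,2\pi)$. Then $\mathbb E\xi_F=1$, and $\mathbb E\xi_F^j=0$ for $j\ge2$. Let $M$ be the $n\times n$ matrix with $M_{uv}=M_{vu}=\xi_F/|F|$ for $uv\in F$, and zeros elsewhere.

Expand $\det(I-\zeta M)$ over permutations. Every term that repeats a colour has expectation zero. This includes every term containing a transposition. Each remaining cycle has two orientations, so
$$f(\zeta)=\mathbb E\det(I-\zeta M).$$
Since $M$ has zero diagonal and $\sum_{u,v}|M_{uv}|^2=8\psi$, Hadamard's inequality gives $|f(\zeta)|\le\exp(4|\zeta|^2\psi)$.

Apply the maximum modulus principle to $(f(\zeta)-1)/\zeta^g$ on the disc $|\zeta|\le\sqrt e$. Evaluating at $\zeta_0$ gives
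$$1\le\zeta_0^{-g}\le e^{-g/2}\big(1+e^{4e\psi}\big).$$
The colours are disjoint, so Cauchy–Schwarz gives $\psi\ge n^2/\binom n2>2$. Therefore
$$g\le8e\psi+2e^{-4e\psi}<22\psi. \qquad ∎$$
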